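\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dr}{\frac{dr}{r}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Crossing Vortex Lattices and Coexisting Flux Lines\\ in the Lawrence--Doniach Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a layered superconductor in an oblique magnetic field, in the limit of large Ginzburg--Landau parameter, and allow the anisotropy to diverge. We compute the Lawrence--Doniach ground state energy to leading order, uniformly in the anisotropy and in the strength and direction of the induction, and we determine the directions of the vortex lines. There are three phases. In the first, all lines follow the induction. In the second, vertical stacks of pancake vortices coexist with lines tilted at an explicit angle, which does not depend on the direction of the induction. In the third, the stacks cross a family of Josephson vortices. This proves the existence of the ``crossing lattices'' and of the coexisting orientations predicted in the physics literature. We also obtain the lower critical field in every direction. The lower bound writes the energy as an average of squared linking numbers with circles, and uses no vortex balls.

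\bigskip
\noindent{\bf Keywords:} Calculus of variations, layered superconductors, vortices, crossing lattices.

\medskip
\noindent{\bf MSC subject classification:} 35Q56, 35J50, 82D55
\end{abstract}

\section{Introduction}

A layered superconductor can carry an oblique magnetic flux in two quite different ways. The flux lines may all follow the field, each line being a string of two-dimensional ``pancake'' vortices in successive layers. Or the flux may split: pancakes pile up in stacks perpendicular to the layers, and a second family of lines carries the rest. When the second family consists of Josephson vortices, which run between the layers, one speaks of \emph{crossing lattices}. This state was proposed for the Lawrence--Doniach model \cite{LD} by Bulaevskii, Ledvij and Kogan \cite{BLK}, and was connected by Huse \cite{Hu} with the vortex chains seen in BSCCO \cite{Bo}. It was analyzed by Koshelev \cite{K1,K2} and imaged in \cite{Gr}; see the review \cite{BD}. For less anisotropic materials, London theory suggests that two orientations of flux lines may coexist \cite{SBH,DCSK}. These predictions rest on comparisons between trial configurations.

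The closest mathematical work is that of Alama, Bronsard and Sandier \cite{ABS2}. They found the leading-order energy and the lower critical field of periodic minimizers in an oblique field, and exhibited a lock-in transition. They raised the question of the shape of the vortex lines, and left other asymptotic regimes open. In their work the anisotropy is fixed, and a single tilted lattice is optimal to leading order. Fields along the axes are treated in \cite{ABS1}, and bounded samples in perpendicular fields in \cite{BP,Pe,CP}. Large anisotropy has been studied by perturbation, with the other parameters fixed and the field parallel or nearly parallel to the layers; see \cite{ABB1,ABB2} and the work of Bauman and Xie described in \cite{ABS2}. We know of no earlier proof that the flux of a ground state ever splits. In this paper we show that it does, and we determine when and how.

We use the model and the units of \cite{ABS2}. The layers are the planes $z=ns$, $n\in\ZZ$. Primes denote horizontal components, and $A'_n$ is the trace of $A'$ on the $n$-th layer.

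\begin{defn}
A \emph{periodic configuration} consists of $u_n\in H^1_{loc}(\RR^2;\mathbb C)$ with $|u_n|\le1$, and $A\in H^1_{loc}(\RR^3;\RR^3)$, such that the translations by two independent horizontal vectors $v_1,v_2$ and by a vertical vector $v_3\in s\ZZ e_3\setminus\{0\}$ act as gauge transformations. The fluxes of $\curl A$ through the faces of the period cell are required to lie in $2\pi\ZZ$.
\end{defn}

The flux condition is automatic unless all $u_n$ vanish. The bound $|u_n|\le1$ is no restriction, since truncation lowers the energy. We write $\av{\cdot}$ for the mean over the period cell, a quantity attached to the $n$-th layer being extended as a constant to the gap below it. The induction is $B=\av{\curl A}$. In an applied field $H$, the Lawrence--Doniach energy per unit volume is $\F+\frac12|B-H|^2$, where
\[
\F=\Big\langle \frac12|(\nabla'-iA_n')u_n|^2+\frac{(1-|u_n|^2)^2}{4\eps^2}
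+\frac{\big|u_n-u_{n-1}e^{i\int_{(n-1)s}^{ns}A_z\,dz}\big|^2}{2\lambda^2s^2}+\frac12|\curl A-B|^2\Big\rangle .
\]
Here $1/\eps$ is the Ginzburg--Landau parameter, $\lambda$ is the anisotropy, and the in-plane penetration depth is $1$. The relevant lengths diverge with $\lambda$, so we do not fix the cell. We set
\[
f(B)=\inf\{\F:\ \text{periodic configurations with induction $B$ and any period cell}\}.
\]
Define the Josephson length $\ell$, the reduced induction $b$ and an outer length $R$ by
\[
L=|\ln\eps|,\qquad \ell=\lambda s,\qquad b=(B'/\lambda,B_3),\qquad R=\min(\lambda,|b|^{-1/2}).
\]
Our standing assumptions are that $\eps$ is small and that, for a fixed number $N_0$,
\begin{equation}\label{hyp}
1\le\lambda\le\eps^{-N_0},\qquad s\le 1/L,\qquad \ell\ge\eps,\qquad 0<|b|\le\eps^{-2}.
\end{equation}
Three ranges of scales contribute to the energy. Their logarithmic lengths are
\[
L_0=\ln\frac{\min(1,\ell,R)}{\eps},\qquad L_1=\ln_+\frac{\min(1,R)}{\ell},\qquad L_2=\ln_+\frac{R}{\max(1,\ell)} .
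\]
Note that $L_0+L_1=\ln(\min(1,R)/\eps)$ and $L_1+L_2=\ln_+(R/\ell)$. Let
\begin{equation}\label{sigma}
\sigma(b)=L_0|b_3|+\min_{a\in\RR}\big\{L_1|a|+(L_1+L_2)\,|b-ae_3|\big\}.
\end{equation}

\begin{thm}\label{energy}
There is a constant $C$, depending only on $N_0$, such that under \eqref{hyp}
\[
\tfrac12\sigma(b)-C|b|\ln L\ \le\ f(B)\ \le\ \tfrac12\sigma(b)+C|b| .
\]
\end{thm}

If $\lambda$ is fixed, $s=\eps^\alpha$ with $0<\alpha<1$, and $|B|\sim L$, then $\sigma(b)\approx L((1-\alpha)|b_3|+\alpha|b|)$. This is the formula of \cite{ABS2}. The new feature is the minimization over $a$, which is the flux carried by vertical stacks. The currents of a vertical stack are screened beyond distance $1$, while those of a tilted line persist up to distance $R$. Only the second family therefore pays $L_2$.

To describe the vortex lines we stretch the vertical coordinate, setting $x_3=\lambda z$ and $A_3=A_z/\lambda$. \emph{From now on all fields are written in these variables.} The layers are at heights $z_n=n\ell$, and $h=\curl A$ has mean $b$. Let $D=\nabla-iA$. In the gap $z_{n-1}<x_3\le z_n$ put
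\[
t=\frac{x_3-z_{n-1}}{\ell},\qquad p=u_n\,e^{i\int_{z_n}^{x_3}A_3},\qquad q=u_{n-1}\,e^{i\int_{z_{n-1}}^{x_3}A_3},
\]
and define the current $j$ and the vorticity $\mu$ by
\begin{equation}\label{mu}
j'=t\im(\bar pD'p)+(1-t)\im(\bar qD'q),\qquad j_3=\frac{\im(\bar qp)}{\ell},\qquad \mu=\curl j+h .
\end{equation}
The field $\mu$ is gauge invariant and divergence free, and $\av\mu=b$. By Lemma~\ref{quant} below, its flux through most discs is close to $2\pi$ times the number of vortex lines crossing the disc. Let $\mu_\rho=\mu*\eta_\rho$, where $\eta_\rho$ is a standard mollifier of radius $\rho$.

We also measure the alignment of pancakes. Let $\Theta_r(x)$ be the flux of $\mu$ through the horizontal disc with center $x$ and radius $r$. For $Z\in s\ZZ$ and $b_3>0$ set
\[
\Delta(r,Z)=\frac{\av{|\Theta_r(\cdot+\lambda Ze_3)-\Theta_r|}}{2\av{\Theta_r}} .
\]
When $r$ is much smaller than the distance between pancakes, $\Delta$ measures the proportion of pancakes that have no partner, at resolution $r$, in the layer lying a physical distance $Z$ higher.

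By symmetry we assume throughout that $b_2=0$ and $b_1,b_3\ge0$. Consider a sequence $\eps\to0$, with parameters satisfying \eqref{hyp}, such that
\[
L_i/L\to l_i,\qquad l_1+l_2>0,\qquad b/|b|\to\omega .
\]
If $l_2=0$ let $a_*=0$. If $l_2>0$ define $\theta_*\in(0,\pi/2]$ and $a_*$ by
\[
\cos\theta_*=\frac{l_1}{l_1+l_2},\qquad a_*=(\omega_3-\omega_1\cot\theta_*)_+ .
\]

\begin{thm}\label{shape}
Along such a sequence, take periodic configurations with induction $B$ and $\F\le f(B)+o(L|b|)$. Fix $\delta>0$.
\begin{enumerate}
\item[(a)] If $\ell\eps^{-\delta}\le\rho\le R\eps^{\delta}$, then for every continuous, positively $1$-homogeneous $\Phi:\RR^3\to\RR$,
\[
\frac{\av{\Phi(\mu_\rho)}}{|b|}\longrightarrow\Phi(a_*e_3)+\Phi(\omega-a_*e_3).
\]
\item[(b)] If $a_*>0$, $r\ge\eps^{-\delta}$ and $|Z|\le\eps^{\delta}$, then $\limsup\Delta(r,Z)\le1-a_*/\omega_3$.
\end{enumerate}
\end{thm}

The hypothesis holds for minimizers at induction $B$ in the cell constructed in Section~\ref{UB}, or in any multiple of that cell. Part (a) gives the distribution of the tangents of the vortex lines at every intermediate scale. There are three phases.
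\begin{itemize}
\item \emph{Tilted lattice:} $l_2=0$, or $\omega_3\le\cos\theta_*$. All lines are parallel to $b$. This includes the regime of \cite{ABS2}. In particular the staircases suggested there are invisible at scales above $\ell\eps^{-\delta}$.
\item \emph{Coexistence:} $l_1,l_2>0$ and $\cos\theta_*<\omega_3<1$. A proportion $a_*/\omega_3$ of the pancakes forms vertical stacks. The other lines make the angle $\theta_*$ with the vertical, in the stretched variables. Rotating the induction changes the proportions of the two families but not their directions.
\item \emph{Crossing lattices:} $l_1=0$ and $0<\omega_3<1$. Here $\theta_*=\pi/2$ and $a_*=\omega_3$. All but a vanishing proportion of the pancakes are stacked vertically, and the horizontal flux is carried by horizontal vortices.
\end{itemize}
As an example, let
\begin{equation}\label{power}
s=\eps^\alpha,\qquad \lambda=\eps^{-\beta},\qquad 0<\alpha<1,\quad\beta\ge0 .
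\end{equation}
For $|b|\le\lambda^{-2}$ we have $l_0=\min(1,1-\alpha+\beta)$, $l_1=(\alpha-\beta)_+$ and $l_2=\min(\alpha,\beta)$. Thus $\cos\theta_*=(1-\beta/\alpha)_+$. Coexistence occurs as soon as $\beta>0$. Crossing lattices occur for $\beta\ge\alpha$, that is, when the Josephson length reaches the penetration depth. This is the criterion used by physicists \cite{K2,BD}.

We next turn to applied fields. Let $\mathcal M_\eps$ be the set of vectors $U=\frac2L(\lambda H',H_3)$ such that, in the applied field $H$, the Meissner state $u_n=1$, $A=0$ has least energy among all periodic configurations.

\begin{thm}\label{critical}
Assume \eqref{power}, and let
\[
K=\big\{U\in\RR^3:\ \dist(U,[-l_0,l_0]e_3)\le\alpha,\ \ |U_3|\le1\big\},\qquad l_0=\min(1,1-\alpha+\beta).
\]
Then $\big(1-C\frac{\ln L}{L}\big)K\subset\mathcal M_\eps\subset\big(1+C\frac{\ln L}{L}\big)K$, with $C=C(\alpha,\beta)$.
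\end{thm}

For $\beta=0$, the set $K$ is, after normalization, the cylinder with round caps found in \cite{ABS2}. For $\beta>0$ two horizontal planes cut the caps, and the resulting edges correspond to the states with two families. For $\beta\ge\alpha$ no cap remains. The lower critical field at an angle $\theta$ to the layers is then asymptotic to $\frac L2\min\big(\frac{\alpha}{\lambda\cos\theta},\frac1{\sin\theta}\big)$.

Finally we consider the applied fields of \cite{ABS2}, for which the pancakes are dense. The energy that decides between the phases is then of lower order, but the flux still splits.

\begin{thm}\label{dense}
Assume \eqref{power} with $\beta>0$, and let $\delta_0=\min(\alpha,\beta)/16$. Let $H=LH_{ex}$, where $H_{ex}$ is fixed and $H_{ex,3}>\frac12$. Take periodic configurations whose energy $\F+\frac12|B-H|^2$ is within $\eps^{16\delta_0}$ of its infimum over all periodic configurations. Then
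\[
B/L\to H_{ex}-\tfrac12e_3,\qquad\text{and}\qquad \Delta(r,Z)\le CL\eps^{\delta_0}\quad\text{for } r\ge\eps^{\delta_0},\ |Z|\le\eps^{-\delta_0}.
\]
\end{thm}

So the induction is oblique when $H_{ex}'\neq0$. Yet the pancakes, whose mean distance is of order $L^{-1/2}$, stay vertically aligned to a much higher precision over many penetration depths. We do not determine how the lines are arranged within each family; in particular we say nothing about the chains of \cite{K1,K2}. The phase boundaries are located only to logarithmic accuracy.

The main difficulty is the lower bound. Slicing by parallel planes, as in \cite{ABS2}, cannot distinguish the two families. Minimizing at each scale separately gives $L_0|b_3|+L_1|b|+L_2|b'|$, which is too small in the coexistence phase. One has to use that the \emph{same} lines are present at all scales. We write the kinetic energy as an average of squared circulations over circles, and use $d^2\ge|d|$ for integers $d$, as in \cite{Je,Sa}. This gives a bound that can be localized with a weight. We then build one weight, common to all scales, which marks the screened stacks and through which almost no horizontal flux can pass. Representations of Coulomb energies by indicator functions of balls go back to \cite{FL,HS}, and averages of squared linking numbers with circles are studied in \cite{OS}. The interpolation between layers and the use of a pulled-back planar lattice are taken from \cite{ABS2}.

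Section~\ref{Pre} contains the estimates on circles. Sections~\ref{UB} and \ref{LB} prove the two halves of Theorem~\ref{energy}. Theorem~\ref{shape} is proved in Section~\ref{SH}, and Theorems~\ref{critical} and \ref{dense} in Section~\ref{AF}.

\section{Preliminary results}\label{Pre}

Write $\|v\|=\av{|v|^2}^{1/2}$. In the stretched variables,
\begin{equation}\label{F}
\F=\Big\langle\frac12|D'u_n|^2+\frac{(1-|u_n|^2)^2}{4\eps^2}+\frac{|p-q|^2}{2\ell^2}\Big\rangle+\frac12\|h_3-b_3\|^2+\frac{\lambda^2}2\|h'-b'\|^2 .
\end{equation}
Let $j^0$ equal $\im(\bar u_nD'u_n)$ in the $n$-th gap. Since $|j_3|\le|p-q|/\ell$,
\begin{equation}\label{jbound}
\|j^0\|^2+\|j_3\|^2\le2\F .
\end{equation}
Put $j^p=\im(\bar pD'p)$ and $\mu^p=\curl'j^p+h_3$, and similarly for $q$. Then $\mu_3=t\mu^p+(1-t)\mu^q$ and $\av{\mu^p}=\av{\mu^q}=b_3$.

Let $h_{3k}=\partial_3A_k-\partial_kA_3$ for $k=1,2$, and let $\gamma=\int_{z_{n-1}}^{z_n}|h'|\,dx_3$ in the $n$-th gap. From $D_3p=0$ we get $D_3D_kp=-ih_{3k}p$. Hence
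\begin{equation}\label{gamma}
|D'p|\le|D'u_n|+\gamma,\qquad |j^p-j^0|\le\gamma,\qquad \|\gamma\|^2\le\ell^2|b'|^2+2s^2\F .
\end{equation}
The same holds for $q$, with $n-1$ in place of $n$. Every estimate below for $p$ has a counterpart for $q$ with the same proof. The density
\[
g=|D'p|^2+|D'q|^2+\frac{|p-q|^2}{\ell^2}+\frac{(1-|p|^2)^2+(1-|q|^2)^2}{\eps^2}+\eps^2|h|^2
\]
satisfies $\av g\le C(\F+\|\gamma\|^2+|b|)$.

For a periodic vector field $v$, let $X_{r,\nu}v(x)$ be its flux through the disc with center $x$, radius $r$ and unit normal $\nu$. Scalar functions are identified with vertical vector fields. We write $[X]=\dist(X,2\pi\ZZ)$.

\begin{lem}\label{quant}
We have $|\mu|+|\mu^p|+|\mu^q|\le Cg$, and
\[
\av{[X_{r,\nu}\mu]}\le C\ell r\av g\quad(r\ge\ell),\qquad \av{[X_{r,e_3}\mu^p]}\le C\eps r\av g\quad(r\ge\eps).
\]
\end{lem}

\begin{proof}
The field $j'$ is continuous across the layers, and differentiation gives
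\begin{align*}
\mu^p&=2\im(\overline{D_1p}\,D_2p)+(1-|p|^2)h_3,\\
\partial_3j_k-\partial_kj_3+h_{3k}&=\ell^{-1}\im\big((\bar p-\bar q)(D_kp+D_kq)\big)+\big(1-t|p|^2-(1-t)|q|^2\big)h_{3k}.
\end{align*}
This proves the pointwise bound.

Let $\Psi$ be an $H^1$ function with $|\Psi|\le1$ on a circle of radius at least $\xi$. Put $e=|D\Psi|^2+\xi^{-2}(1-|\Psi|^2)^2$. We claim that
\begin{equation}\label{circle}
\Big[\oint\big(\im(\bar\Psi D\Psi)+A\big)\Big]\le C\xi\oint e .
\end{equation}
The mean of $(1-|\Psi|^2)^2$ on the circle is at most $\xi\oint e$, and its total variation is at most $2\xi\oint e$. So if $\xi\oint e\le\frac1{12}$, then $|\Psi|^2\ge\frac12$ on the circle. In that case $\oint(|\Psi|^{-2}\im(\bar\Psi D\Psi)+A)\in2\pi\ZZ$, and removing the factor $|\Psi|^{-2}$ changes the integrand by at most $C\xi e$. If $\xi\oint e>\frac1{12}$, then \eqref{circle} follows from $[X]\le\pi$.

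Apply \eqref{circle} on almost every horizontal circle with $\Psi=p$ and $\xi=\eps$, and average over the center. This gives the estimate for $\mu^p$.

For $\mu$, take $\xi=\ell$ and $\Psi=tp+(1-t)q$, which belongs to $H^1_{loc}(\RR^3)$. We have $D_3\Psi=(p-q)/\ell$ and
\[
1-|\Psi|^2=t(1-|p|^2)+(1-t)(1-|q|^2)+t(1-t)|p-q|^2 .
\]
As $\eps\le\ell$, it follows that $e\le Cg$. Finally,
\[
|\im(\bar\Psi D\Psi)-j|\le|p-q|\,(|D'p|+|D'q|)\le C\ell g .\qedhere
\]
\end{proof}

Let $\varpi$ be the rotation invariant measure of total mass $2$ on the unit sphere, so that $\int|\nu\cdot v|\,d\varpi(\nu)=|v|$. For a periodic weight $0\le w\le1$ and an interval $I\subset(0,\infty)$, define
\begin{gather*}
N_r(v,w)=\frac1{\pi r^2}\int\av{w|X_{r,\nu}v|}\,d\varpi,\qquad S_r(v,w)=\frac1{2\pi^2r^2}\int\av{w(X_{r,\nu}v)^2}\,d\varpi,\\
Q_I(v)=\int_IS_r(v,1)\dr .
\end{gather*}
We omit $w$ when $w=1$. A superscript $0$ means that $\varpi$ is replaced by the unit Dirac mass at $e_3$. Each $Q_I^{1/2}$ is a seminorm, and $N_r(v)\le\av{|v|}$. The elementary inequality
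\begin{equation}\label{integer}
X^2\ge2\pi|X|-2\pi[X]
\end{equation}
and Lemma~\ref{quant} give
\begin{equation}\label{SN}
S_r(\mu,w)\ge N_r(\mu,w)-C\frac\ell r\av g,\qquad S^0_r(\mu^p)\ge N^0_r(\mu^p)-C\frac\eps r\av g ,
\end{equation}
for $r\ge\ell$ and $r\ge\eps$ respectively.

\begin{lem}\label{fourier}
We have $Q_I(v)\le C(\sup I)^2\|v\|^2$. In terms of Fourier coefficients,
\[
Q_I(\curl v)\le\sum_km_I(k)|\hat v(k)|^2,
\]
where $m_I\ge0$ is additive in $I$ and
\[
m_I(k)\le\min\Big(1,\ C(|k|\sup I)^2,\ \frac{C}{|k|\inf I}\Big).
\]
The same holds for $Q^0_I$, with $\curl'v'$, $\hat v'$ and $|k'|$ in place of $\curl v$, $\hat v$ and $|k|$.
\end{lem}

\begin{proof}
The first bound follows from $\|X_{r,\nu}v\|\le\pi r^2\|v\|$.

The Fourier transform of the area measure of a disc is $2\pi rJ_1(r|k\times\nu|)/|k\times\nu|$, where $J_1$ is the Bessel function. Let $c$ be the Fourier coefficient of $\curl v$ at $k\neq0$. Then $c\cdot k=0$ and $|c|\le|k||\hat v(k)|$. The average of $|c\cdot\nu|^2$ under rotations of $\nu$ about $k$ is $\frac12|c|^2|k\times\nu|^2/|k|^2$. Parseval's identity now gives the second bound, with
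\[
m_I(k)=\int\!\!\int_IJ_1(r|k\times\nu|)^2\dr\,d\varpi(\nu).
\]
In the horizontal case the multiplier is $2\int_IJ_1(r|k'|)^2\dr$. The estimates on the multipliers follow from $\int_0^\infty J_1(r)^2\dr=\frac12$, from $J_1(r)^2\le C\min(r^2,1/r)$, and from $\int|k\times\nu|^{-1}d\varpi=\pi/|k|$.
\end{proof}

\begin{lem}\label{local}
Suppose $|\nabla w|\le C/\rho_1$, and let $v_\rho=v*\eta_\rho$. Then
\begin{enumerate}
\item[(a)] $N_r(v,w)\ge|\av{wv}|-C\frac r{\rho_1}\av{|v|}$.
\item[(b)] $N_r(v,w)\ge\av{w|v_\rho|}-C\big(\frac r\rho+\frac\rho{\rho_1}\big)\av{|v|}$.
\item[(c)] If $\dv v=0$, then $N^0_r(v)\le\av{|v_\rho\cdot e_3|}+C\frac\rho r\av{|v|}$.
\item[(d)] If $v$ is scalar and $k$ is a probability measure on the horizontal disc of radius $\rho$ about $0$, then $N^0_r(v)\le\av{|v*k|}+C\frac\rho r\av{|v|}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), move the average over the disc onto $w$. This gives $\av{wX_{r,\nu}v}/\pi r^2=\nu\cdot\av{wv}+O(r/\rho_1)\av{|v|}$. Take absolute values and integrate in $\nu$.

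For (b), Jensen's inequality gives $N_r(v_\rho,w)\le N_r(v,w)+C\frac\rho{\rho_1}\av{|v|}$. Since $\av{|\nabla v_\rho|}\le C\av{|v|}/\rho$, the function $X_{r,\nu}v_\rho/\pi r^2$ differs from $\nu\cdot v_\rho$ by at most $C\frac r\rho\av{|v|}$ in mean.

For (d), note that $\av{|\nabla'X_{r,e_3}v|}\le Cr\av{|v|}$. So convolution with $k$ changes $X_{r,e_3}v$ by at most $C\rho r\av{|v|}$ in mean. If $\dv v=0$, the same bound holds for $\partial_3X_{r,e_3}v$, because $\partial_3v_3=-\dv'v'$. This gives (c).
\end{proof}

\section{Upper bound}\label{UB}

We superpose vertical stacks and tilted lines. For a planar periodic configuration $(w,\mathsf a)$ with $|w|\le1$ and mean field $a$, let
\[
G(w,\mathsf a)=\Big\langle\frac12|(\nabla-i\mathsf a)w|^2+\frac{(1-|w|^2)^2}{4\eps^2}+\frac12(\curl\mathsf a-a)^2\Big\rangle .
\]

\begin{lem}\label{product}
Suppose that $(w,\mathsf a)$ and a periodic configuration $(u_n,A)$, with $\av h=c$, have a common lattice of horizontal periods. Then there is a periodic configuration with reduced induction $ae_3+c$ and
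\[
\F\le G(w,\mathsf a)+\F(u_n,A)+\frac{\av{1-|u_n|^2}}{2\eps^2}.
\]
\end{lem}

\begin{proof}
Minimize $G$ over the addition of a constant to $\mathsf a$. This makes the mean current zero, so that $\av{\bar w(\nabla-i\mathsf a)w}=0$. Consider $(wu_n,\mathsf a+A)$. Its Josephson energy is at most that of $(u_n,A)$. We also have
\[
(1-|wu_n|^2)^2\le(1-|w|^2)^2+(1-|u_n|^2)^2+2(1-|u_n|^2).
\]
The kinetic and magnetic energies are at most the sums of those of the two factors, plus the means of the cross terms
\[
\mathrm{Re}\big(\bar w(\nabla-i\mathsf a)w\cdot u_n\overline{D'u_n}\big)\qquad\text{and}\qquad(\curl\mathsf a-a)(h_3-c_3).
\]
Both average to zero over horizontal translations of $(w,\mathsf a)$. Some translation therefore gives the claim.
\end{proof}

\begin{prop}\label{upper}
Under \eqref{hyp}, $f(B)\le\frac12\sigma(b)+C|b|$.
\end{prop}

\begin{proof}[Step 1, a planar lattice]
Let $\varphi,\Lambda>0$ and $R_0=\min(\Lambda,\varphi^{-1/2})$. Let $\mathcal R$ be a rectangle centered at $0$, with sides $d_1,d_2$ satisfying $d_1d_2=2\pi/\varphi$ and $\frac12\le d_1/d_2\le2$. We are free to choose one side in any given dense set. Let $\mathcal R_0\subset\mathcal R$ be the similar concentric rectangle of area $2\pi R_0^2$.

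Solve $\Delta\psi_0=2\pi\delta_0-R_0^{-2}$ in $\mathcal R_0$ with the Neumann condition. Put $J=\nabla^\perp\psi_0$ and $\mathsf h=R_0^{-2}$ in $\mathcal R_0$. Extend both by zero to $\mathcal R$, and then periodically. The tangential component of $J$ vanishes on $\partial\mathcal R_0$, so $\curl J+\mathsf h$ is $2\pi$ times the sum of the Dirac masses at the lattice points.

Choose $\mathsf A\in H^1_{loc}$, the sum of a linear and a periodic field, with $\curl\mathsf A=\mathsf h$. There is then a function $W$ of modulus one, periodic up to gauge, with $(\nabla-i\mathsf A)W=iJW$ away from the lattice points. In $\mathcal R_0$, by scaling,
\[
W=\frac{y_1+iy_2}{|y|}e^{i\psi},\qquad|\nabla\psi-\mathsf A|\le\frac C{R_0}.
\]
Moreover, for $\rho\le R_0$,
\begin{equation}\label{ref}
\int_{\mathcal R\cap\{|y|>\rho\}}|J|^2\le2\pi\ln\frac{R_0}\rho+C,\qquad\Lambda^2\av{(\mathsf h-\varphi)^2}\le\varphi .
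\end{equation}
For the last inequality, either $\mathsf h\equiv\varphi$, or $R_0=\Lambda$ and $\av{\mathsf h^2}=\varphi/\Lambda^2$.

Take $\varphi=a\in(0,\eps^{-2}]$ and $\Lambda=1$, and let $w=\min(1,|y|/\eps)W$ in $\mathcal R$. This gives the vertical stacks:
\begin{equation}\label{vert}
G(w,\mathsf A)\le\frac a2\ln\frac{\min(1,a^{-1/2})}\eps+Ca .
\end{equation}
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 2, tilted lines]
Let $c=|c|(\sin\theta,0,\cos\theta)$ with $0<\theta\le\pi/2$, and put $R_c=\min(\lambda,|c|^{-1/2})$. Assume that $R_c\ge10\ell$ or that $c_3=0$. We construct a configuration with $\av h=c$ and
\begin{equation}\label{tilt}
\F\le\frac12\Big(c_3\ln\frac\ell\eps+|c|\ln_+\frac{R_c}\ell\Big)+C|c|,\qquad\av{1-|u_n|^2}\le C\eps^2c_3 .
\end{equation}
It will have a period $d_2\in\frac{2\pi}{c_1\ell}\QQ$ in $x_2$. In $x_1$ it will have period $2\pi/(c_3d_2)$ if $c_3>0$, and be invariant if $c_3=0$.

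If $c_3=0$ and $R_c<10\ell$, then $R_c=|c|^{-1/2}$, because $\lambda\ge L\ell$. We take $u_n=1$ and $A=c_1x_2e_3$, for which $\F\le2/\ell^2\le200|c|$.

Now let $R_c\ge10\ell$. Apply Step 1 with $\varphi=|c|$, $\Lambda=\lambda$ and $d_1\in(\ell\sin\theta)\QQ$. In the box $\mathcal B=\{|y_1|\le\ell,\ |y_2|\le2\ell\}\subset\mathcal R_0$ define
\begin{gather*}
F_0(y_1)=\operatorname{sign}(y_1)\min\Big(\frac{|y_1|}{\cos\theta},\ell\Big),\\
F(y)=y_1+\min\Big(1,2-\frac{|y_2|}\ell\Big)\big(F_0(y_1)-y_1\big).
\end{gather*}
Let $\widetilde W=W$ outside $\mathcal B$ and its translates. In $\mathcal B$ let
\[
\widetilde W=\frac{F+iy_2}{\max(\eps,|F+iy_2|)}\,e^{i\psi},
\]
and similarly in the translates. The two definitions agree on $\partial\mathcal B$. For a shift $z_*\in(0,\ell)$, set
\[
y(x)=\big(x_1\cos\theta-(x_3-z_*)\sin\theta,\ x_2\big),\qquad u_n(x')=\widetilde W(y(x',z_n)),
\]
and let $A$ be the pull-back of $\mathsf A$ by $y$. When $\cos\theta=0$ we exclude the shifts for which a layer contains a vortex axis. The configuration has the stated periods, and a vertical period in $\ell\ZZ$. Its field is $h=\mathsf h(y)\,c/|c|$, so its magnetic energy is at most $C|c|$ by \eqref{ref}.

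Averaging over $z_*$ turns the sum over the layers into $|c|/2\pi$ times an integral over $\mathcal R$. We estimate this integral in four parts.
\begin{itemize}
\item In $\{|y_1|\le\ell\cos\theta,\ |y_2|\le\ell\}$, the function $F$ is $x_1$ minus a constant on each layer. So $u_n$ is a round vortex with core $\eps$ in a square of side $2\ell$, up to the phase $\psi$. The in-plane energy contributes at most $\cos\theta\,(\pi\ln(\ell/\eps)+C)$. This is the only region where $|u_n|\ne1$, which gives the second bound in \eqref{tilt}.
\item In the rest of $\mathcal B$ we have $|F+iy_2|\ge\ell$, $|\partial_{y_1}F|\cos\theta\le1$ and $|\partial_{y_2}F|\le1$. Hence $|D'u_n|\le C/\ell$, and the contribution is at most $C$.
\item Outside $\mathcal B$ the in-plane energy density is $\frac12(J_1^2\cos^2\theta+J_2^2)$, where $J=(J_1,J_2)$.
\item Consider a vertical segment joining adjacent layers. If its image under $y$ avoids the boxes, then by the Cauchy--Schwarz inequality the Josephson term is at most the mean of $\frac12J_1^2\sin^2\theta$ on the segment. The other segments have images in a set of area $C\ell^2$ per cell, and there the Josephson term is at most $2/\ell^2$.
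\end{itemize}
The total is at most $\frac12\int_{\mathcal R\setminus\mathcal B}|J|^2+\pi\cos\theta\ln(\ell/\eps)+C$. By \eqref{ref}, some shift $z_*$ gives \eqref{tilt}.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 3, conclusion]
If $b_1=0$, then \eqref{vert} with $a=b_3$ suffices. Let $b_1>0$. The minimum in \eqref{sigma} is attained at some $a\in[0,b_3]$. If $\ell\ge1$, then $L_1=0$ and $a=b_3$ is optimal. If $R<10\ell$, then $L_1+L_2\le\ln10$ and $a=b_3$ is optimal up to $C|b|$. In these two cases take $a=b_3$. Otherwise take an optimal $a$, perturbed slightly so that $a/b_3$ is rational if $b_3>0$.

Put $c=b-ae_3$. Since $|c|\le|b|$ we have $R_c\ge R$, and Step 2 applies. If $a>0$, choose the vertical lattice with its $x_2$-period a rational multiple of the $d_2$ of Step 2. The $x_1$-periods are then commensurate too, because $c_3/a\in\QQ$.

The inequality $x\ln(|b|/x)\le|b|$ for $0<x\le|b|$ allows us to replace $\min(1,a^{-1/2})$ by $\min(1,R)$ in \eqref{vert}, and $R_c$ by $R$ in \eqref{tilt}, at a cost $C|b|$. If $c_3>0$, then $\ln(\ell/\eps)=L_0$. Lemma~\ref{product} now gives
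\[
2f(B)\le(L_0+L_1)a+L_0c_3+(L_1+L_2)|c|+C|b|\le\sigma(b)+C|b| .\qedhere
\]
\end{proof}

\section{Lower bound}\label{LB}

Fix a periodic configuration with any period cell, and put
\[
E=L|b|,\qquad M=L^2 .
\]
Since $\sigma(b)\le CE$, we may assume that $\F\le CE$. Until the last paragraph of the proof we also assume that
\begin{equation}\label{dilute}
\ell^2|b'|^2\le|b|/L .
\end{equation}
Then \eqref{hyp}, \eqref{F}, \eqref{gamma} and the inequalities $R^2|b|\le1$, $R\le\lambda$ give
\begin{equation}\label{apriori}
\|\gamma\|^2\le\frac{C|b|}L,\qquad\av g+\av{|\mu|}+\|j\|^2+\min(1,R)^2\|h\|^2+R^2\|h'\|^2\le CE .
\end{equation}

\subsection{Separation of scales}

Let $r_0=\min(1,\ell,R)$ and
\[
I_0=\Big[M\eps,\frac{r_0}M\Big],\qquad I_1=\Big[M\ell,\min\Big(\frac1M,\frac R{M^5}\Big)\Big],\qquad I_2=\Big[\max\Big(M\ell,\frac1M\Big),\frac R{M^5}\Big].
\]
Some of these intervals may be empty. Their logarithmic lengths satisfy
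\[
|I_i|:=\int_{I_i}\dr=L_i+O(\ln L).
\]
Let $\zeta=\lambda/M$, and let $P$ be convolution in $x_3$ with the probability density $\zeta^{-1}(1-|x_3|/\zeta)_+$. Its symbol satisfies $0\le\hat P\le1$ and $1-\hat P\le\zeta|k_3|$. The vorticity that remains after screening is
\[
\mu^\sharp=\mu-(P\mu_3)e_3 .
\]
Let $\Pi_-$, $\Pi$ and $\Pi_+$ be the Fourier projections onto $|k'|<1/\ell$, onto $1/\ell\le|k'|<1/r_0$, and onto $|k'|\ge1/r_0$.

\begin{prop}\label{scales}
$\ Q^0_{I_0}(\mu^p)+Q_{I_1}(\mu)+Q_{I_2}(\mu^\sharp)+\|\Pi j^0\|^2\le2\F+C|b|$.
\end{prop}

\begin{proof}
Call a term \emph{negligible} if the quadratic form under consideration is at most $C|b|/L$ on it. The main terms will have energy at most $CE$. Adding a negligible term therefore changes the form by at most $C|b|$.

On $I_0$, write $\mu^p=\curl'j^0+\curl'(j^p-j^0)+h_3$. The last two terms are negligible by Lemma~\ref{fourier}, \eqref{gamma} and \eqref{apriori}. The multiplier is at most $C/M^2$ for $|k'|<1/r_0$. Hence
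\begin{equation}\label{high}
Q^0_{I_0}(\mu^p)\le\|\Pi_+j^0\|^2+C|b| .
\end{equation}

On $I_1$, we have $\mu=\curl j+h$, and $h$ is negligible by Lemma~\ref{fourier} and \eqref{apriori}.

On $I_2$ we use the identity
\[
\mu^\sharp=\curl(j-Pj')+e_3\times\partial_3Pj'+Ph'+(h-Ph).
\]
The second and third terms are negligible, since $\sup I_2\le R/M^5$, $\|\partial_3Pj'\|\le2\|j\|/\zeta$ and $R^2\|h'\|^2\le CE$. For the fourth term, $\dv h=0$ implies $k_3^2|\hat h|^2\le|k|^2|\hat h'|^2$. Thus $h-Ph=\curl v$, where
\[
\|v\|^2=\sum_{k\neq0}(1-\hat P)^2\frac{|\hat h|^2}{|k|^2}\le\zeta^2\|h'-b'\|^2\le\frac{2\F}{M^2}.
\]
So this term is negligible as well.

Now $|\hat j-\hat P\hat j'|\le|\hat j|$, and $m_{I_1}+m_{I_2}\le\min(1,C/(M\ell|k|))$. Therefore
\[
Q_{I_1}(\mu)+Q_{I_2}(\mu^\sharp)\le\|\Pi_-j'\|^2+\|j_3\|^2+C|b| .
\]
By \eqref{gamma}, $j'$ differs by at most $\gamma$ from the linear interpolation of the currents in the layers. As $\Pi_-$ acts only on $x'$, convexity gives $\|\Pi_-j'\|\le\|\Pi_-j^0\|+\|\gamma\|$. Add \eqref{high} and use \eqref{jbound}.
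\end{proof}

\subsection{Locating the stacks}

We next construct a weight $\chi$ that equals $1$ wherever screening is effective. It is concentrated on thin slabs perpendicular to $e_1$. This shape makes the flux $\av{\chi\mu_1}$ small, because $\curl(\chi e_1)$ does not involve $\partial_1\chi$. Put $\rho_1=R/M^4$ and
\begin{gather*}
\kappa(x)=\frac1\lambda\int_{\RR^3}|\mu_3(y)|\exp\Big(-\frac{|x_1-y_1|}{\rho_1}-\frac{|x_2-y_2|}R-\frac{|x_3-y_3|}\lambda\Big)dy,\\
\chi=\min(1,M^2\kappa).
\end{gather*}
Since $\rho_1\le R\le\lambda$, we have
\begin{equation}\label{chi}
|\nabla\chi|\le\frac C{\rho_1},\qquad|\partial_2\chi|\le\frac\chi R,\qquad|\partial_3\chi|\le\frac\chi\lambda .
\end{equation}

\begin{lem}\label{stacks}
\begin{enumerate}
\item[(a)] If $\chi(x)<1$ and $r\le\rho_1$, then $|X_{r,\nu}(P\mu_3)(x)|\le C/M$ for every $\nu$.
\item[(b)] $|\av{\chi\mu_1}|\le C|b|/L$.
\end{enumerate}
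\end{lem}

\begin{proof}
(a) Project the disc onto a horizontal plane. The flux is at most $\zeta^{-1}$ times the integral of $|\mu_3|$ over $\{|y'-x'|\le r,\ |y_3-x_3|\le\zeta+r\}$. This is at most $CM\kappa(x)$, and $\kappa(x)<M^{-2}$.

(b) We have
\[
\|\chi\|^2\le M^2\av\kappa=8M^2\rho_1R\av{|\mu_3|}\le CR^2E/M^2 .
\]
Integrating by parts, and using \eqref{chi} and \eqref{apriori},
\[
|\av{\chi\mu_1}|=|\av{\chi h_1+j_2\partial_3\chi-j_3\partial_2\chi}|\le\|\chi\|\Big(\|h'\|+\frac{2\|j\|}R\Big)\le\frac{CE}M .\qedhere
\]
\end{proof}

\begin{prop}\label{main}
We have
\begin{multline}\label{master}
2\F+C|b|\ge\int_{I_0}N^0_r(\mu^p)\dr+\int_{I_1}N_r(\mu,\chi)\dr+\int_{I_1\cup I_2}N_r(\mu,1-\chi)\dr\\
+\int_{I_2}S_r(\mu^\sharp,\chi)\dr+\|\Pi j^0\|^2 .
\end{multline}
\end{prop}

\begin{proof}
We start from Proposition~\ref{scales}. On $I_0$ and $I_1$ apply \eqref{SN}; the errors integrate to at most $CE/M$.

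For $r\in I_2$, write $X=X_{r,\nu}\mu$ and $Y=X_{r,\nu}(P\mu_3)$. Where $\chi<1$, Lemma~\ref{stacks}(a) gives $(X-Y)^2\ge X^2-C|X|/M$. By \eqref{SN} and $N_r(\mu)\le CE$,
\[
S_r(\mu^\sharp,1-\chi)\ge N_r(\mu,1-\chi)-CE\Big(\frac1M+\frac\ell r\Big).
\]
The error integrates over $I_2$ to at most $CLE/M=C|b|$.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{energy}}

Let
\[
V=\av{\chi\mu},\qquad T=\av{(1-\chi)\mu}=b-V .
\]
We have $N^0_r(\mu^p)\ge b_3$ for all $r$. For $r\in I_1\cup I_2$ we have $r\le\rho_1/M$, so Lemma~\ref{local}(a) gives
\begin{equation}\label{VT}
N_r(\mu,\chi)\ge|V|-C|b|/L,\qquad N_r(\mu,1-\chi)\ge|T|-C|b|/L .
\end{equation}
Hence \eqref{master} implies
\begin{equation}\label{final}
2\F+C|b|\ge|I_0|\,b_3+|I_1|\,|V|+(|I_1|+|I_2|)\,|T| .
\end{equation}
Since $b_2=0$, Lemma~\ref{stacks}(b) gives $|T|\ge|b-V_3e_3|-C|b|/L$. Also $|V|\ge|V_3|$. So, up to $C|b|$, the right side of \eqref{final} is at least the expression \eqref{sigma} with $|I_i|$ in place of $L_i$. The minimum in that expression is attained in $[0,b_3]$, so it differs from $\sigma(b)$ by at most $C|b|\ln L$. This is the lower bound.

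It remains to treat the case where \eqref{dilute} fails. Then $R\le\ell\sqrt L$, so $L_1+L_2\le\ln L$, and only horizontal circles are needed. In the $n$-th gap, replace $A_k$ by $A_k-(x_3-z_n)\av{h_{3k}}$, $k=1,2$, in the definitions of $D'p$, $j^p$ and $\mu^p$. At each height this adds a constant to $A'$, so $h_3$ is unchanged. The first two bounds in \eqref{gamma} now hold with $\gamma=\int_{z_{n-1}}^{z_n}|h'-b'|\,dx_3$, and $\|\gamma\|^2\le2s^2\F\le C|b|/L$. The horizontal estimates in Lemma~\ref{quant} and \eqref{SN} hold with $g$ replaced by $|D'p|^2+\eps^{-2}(1-|p|^2)^2$, whose mean is at most $CE$. The proof of \eqref{high} is unchanged. We obtain $2\F+C|b|\ge|I_0|\,b_3\ge\sigma(b)-C|b|\ln L$. Together with Proposition~\ref{upper}, this proves Theorem~\ref{energy}.\qed

\begin{rem}\rm
The lower bound holds, with the same proof, when $\av\cdot$ is a convex combination of the means of finitely many periodic configurations and $B$ is the combined mean field. Hence $f(B)+\frac12|B|^2$ exceeds its convex envelope by at most $C|b|\ln L$. Let $H$ be a subgradient of the envelope at $B$. Then minimizing configurations at induction $B$ also minimize the energy in the applied field $H$, up to $C|b|\ln L$. To this accuracy, every state in Theorem~\ref{shape} is an equilibrium in some applied field.
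\end{rem}

\section{The shape of the vortex lines}\label{SH}

We prove Theorem~\ref{shape} by examining the near equality in \eqref{master}. Since $l_1+l_2>0$, condition \eqref{dilute} holds. It suffices to argue along subsequences.

\begin{proof}[Step 1, the deficits]
We have $2\F\le\sigma(b)+o(E)$. Compare this with \eqref{master}, \eqref{VT} and the lower bound for the right side of \eqref{final}. We find that each of the quantities
\begin{equation}\label{def}
\begin{gathered}
\int_{I_0}\big(N^0_r(\mu^p)-b_3\big)\dr,\qquad\int_{I_1}\big|N_r(\mu,\chi)-|V|\big|\dr,\\
\int_{I_1\cup I_2}\big|N_r(\mu,1-\chi)-|T|\big|\dr,\qquad\int_{I_2}S_r(\mu^\sharp,\chi)\dr,\qquad\|\Pi j^0\|^2
\end{gathered}
\end{equation}
is $o(E)$. The first is also $o(E)$ with $\mu^q$ in place of $\mu^p$. Consequently, in any subinterval of logarithmic length at least $cL$, with $c>0$ fixed, there is a radius at which the corresponding integrand is $o(|b|)$.

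By \eqref{final}, $|T|\le C|b|$, and so $|V|\le C|b|$. Any limit $v$ of $V/|b|$ has $v_1=0$, and it minimizes $l_1|v|+(l_1+l_2)|\omega-v|$ under this constraint. If $l_2>0$, the unique minimizer is $a_*e_3$, so
\begin{equation}\label{limVT}
V/|b|\to a_*e_3,\qquad T/|b|\to\omega-a_*e_3 .
\end{equation}
If $l_2=0$, we obtain $|V|+|T|=|b|+o(|b|)$.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 2, proof of (a)]
Note that $\rho\le\rho_1/M$. We claim that
\begin{equation}\label{straight}
\av{(1-\chi)|\mu_\rho|}\le|T|+o(|b|),\qquad\av{\chi|\mu_\rho|}\le|V|+o(|b|).
\end{equation}
For the first bound, use \eqref{def} to choose $r\in[M\ell,\rho/M]$ with $N_r(\mu,1-\chi)=|T|+o(|b|)$. Then apply Lemma~\ref{local}(b), whose error is at most $CE/M=o(|b|)$. If $l_1>0$, the second bound follows in the same way, with $r\in I_1\cap(0,\rho/M]$.

Suppose that $l_1=0$. Then $l_2>0$, $l_0=1$, and $|V|=b_3+o(|b|)$. The interval $I_2\cap(0,\rho/M]$ has logarithmic length at least $\delta L/2$. Choose $r$ in it with $S_r(\mu^\sharp,\chi)=o(|b|)$. For any $\delta'>0$ and all real $X,Y$,
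\[
|X|\le(1+\delta')|Y|+C_{\delta'}\big((X-Y)^2+[X]\big).
\]
Indeed, $|X|=[X]$ if $|X|\le\pi$. If $|X|>\max(\pi,(1+\delta')|Y|)$, then $|X-Y|\ge\frac{\delta'}{1+\delta'}|X|$. Using Lemma~\ref{quant}, we deduce that
\[
N_r(\mu,\chi)\le(1+\delta')N_r(P\mu_3)+o(|b|).
\]
By \eqref{def}, there is $r'\in I_0$ such that the negative parts of $X_{r',e_3}\mu^p$ and $X_{r',e_3}\mu^q$ have mean $o(r'^2|b|)$. The same then holds for $X_{r',e_3}\mu_3$, so $N^0_{r'}(\mu_3)=b_3+o(|b|)$.

Now $X_{r,\nu}(P\mu_3)/\pi r^2=\nu_3\,k*\mu_3$, where $k$ is a probability measure. The derivatives of $k$ along the disc and along $e_3$ have mass at most $C/r$. A translation by $y$ therefore changes $k$ by at most $C|y|/(|\nu_3|r)$ in total variation. Averaging over horizontal translations with $|y|\le r'\le r/M$ gives
\[
N_r(P\mu_3)\le N^0_{r'}(\mu_3)+CE/M=b_3+o(|b|).
\]
Apply Lemma~\ref{local}(b) and let $\delta'\to0$. This completes the proof of \eqref{straight}.

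By \eqref{chi}, $\av{\chi\mu_\rho}=V+o(|b|)$ and $\av{(1-\chi)\mu_\rho}=T+o(|b|)$. We now use the following fact. If $\av w/|b|\to v$ and $\av{|w|}/|b|\to|v|$, then $\av{\Phi(w)}/|b|\to\Phi(v)$. This is clear for $v=0$. Otherwise, with $e=v/|v|$, it follows from
\[
|\Phi(w)-|w|\Phi(e)|\le\delta'|w|+C_{\delta'}(|w|-w\cdot e).
\]
If $l_2=0$, apply this fact to $w=\mu_\rho$. If $l_2>0$, apply it to $\chi\mu_\rho$ and to $(1-\chi)\mu_\rho$, and use \eqref{limVT} together with $\Phi(\mu_\rho)=\Phi(\chi\mu_\rho)+\Phi((1-\chi)\mu_\rho)$.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Step 3, proof of (b)]
Here $l_2>0$, and we may assume $\delta<l_2$. Let $\tau$ be the translation by $\lambda Ze_3$. Then $\Delta(r,Z)=N^0_r(\mu_3-\tau\mu_3)/2b_3$.

Suppose first that $\ell\le\eps^{-\delta/2}$, and take $\rho=\eps^{-3\delta/4}$. Step 2 applies to this $\rho$. Choose $r'\in I_2\cap(0,\rho/M]$ with $S_{r'}(\mu^\sharp,\chi)=o(|b|)$. Let $X=X_{r',\nu}\mu$ and $Y=X_{r',\nu}(P\mu_3)$. Distinguishing whether or not $|X-\tau X|\le\pi$, we have
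\[
|X-\tau X|\le C\big((X-Y)^2+(\tau X-\tau Y)^2+|Y-\tau Y|+[X]+[\tau X]\big).
\]
By \eqref{chi}, $\tau\chi=(1+O(|Z|))\chi$. By the definition of $P$, $\av{|Y-\tau Y|}\le Cr'^2M|Z|E$. It follows that $N_{r'}(\mu-\tau\mu,\chi)=o(|b|)$, and Lemma~\ref{local}(b) gives
\[
\av{\chi|\mu_\rho-\tau\mu_\rho|}=o(|b|).
\]
Step 2 with $\Phi(w)=|w_3|$ shows that $\av{(1-\chi)|\mu_\rho\cdot e_3|}=(\omega_3-a_*+o(1))|b|$. The same holds for $\tau\mu_\rho$. Hence
\[
\av{|(\mu_\rho-\tau\mu_\rho)\cdot e_3|}\le2(\omega_3-a_*)|b|+o(|b|).
\]
As $\rho/r\le\eps^{\delta/4}$, Lemma~\ref{local}(c) gives the result.

Suppose now that $\ell>\eps^{-\delta/2}$. Then $l_1=0$, $a_*=\omega_3$ and $r_0=1$. Let $I=[M,\eps^{-\delta/4}]$. Outside the band of frequencies selected by $\Pi$, the multiplier of $Q^0_I$ is at most $C/M$. From $\dv h=0$ we have
\begin{equation}\label{divh}
h_3-\tau h_3=\dv'\int_0^{\lambda Z}(h'-b')(\cdot+ze_3)\,dz .
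\end{equation}
This is the horizontal curl of a field of norm at most $|Z|\sqrt{2\F}$. By Lemma~\ref{fourier}, \eqref{gamma} and \eqref{def},
\[
Q^0_I(\mu^p-\tau\mu^p)\le C\|\Pi j^0\|^2+o(E)=o(E).
\]
Apply \eqref{integer} and Lemma~\ref{quant} to the difference of the two fluxes. We obtain $\int_IN^0_{r'}(\mu^p-\tau\mu^p)\frac{dr'}{r'}=o(E)$, and likewise for $q$. Since $Z\in s\ZZ$, the function $t$ is invariant under $\tau$. So $N^0_{r'}(\mu_3-\tau\mu_3)=o(|b|)$ for some $r'\in I$. Lemma~\ref{local}(d) then gives $\Delta(r,Z)\to0$.
\end{proof}

\section{Minimizers in an applied field}\label{AF}

In this section we assume \eqref{power}, and constants may depend on $\alpha$, $\beta$ and $H_{ex}$.

\begin{proof}[Proof of Theorem~\ref{critical}]
Let $l_1=(\alpha-\beta)_+$, so that $l_0+l_1=1$. The set $K$ is the sum of the segment $[-l_0,l_0]e_3$ and the set $\{|U|\le\alpha,\ |U_3|\le l_1\}$. By convex duality, its support function is
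\[
\sigma_0(b)=l_0|b_3|+\min_a\{l_1|a|+\alpha|b-ae_3|\}.
\]
It satisfies $\alpha|b|\le\sigma_0(b)\le|b_3|+|b'|$. For $|b|\le\lambda^{-2}$ we have $\sigma=L\sigma_0$. By definition, $U\in\mathcal M_\eps$ if and only if
\begin{equation}\label{meissner}
2f(B)+|B|^2\ge L\,U\cdot b\qquad\text{for all }B .
\end{equation}
If $U\in\mathcal M_\eps$, let $b\to0$ along any ray and use the upper bound of Theorem~\ref{energy}. This gives $U\cdot b\le\sigma_0(b)+C|b|/L$ for all $b$, and hence the outer inclusion.

Conversely, let $U\in(1-C_1\frac{\ln L}L)K$. Then
\[
L\,U\cdot b\le L\sigma_0(b)-C_1\alpha|b|\ln L .
\]
If $|B|^2\ge2L|b|$, then \eqref{meissner} holds. Otherwise $|b|\le2L$ and $\lambda^2|b'|^2\le2L|b|$, and there are two cases.
\begin{itemize}
\item If $|b|\le L^3\lambda^{-2}$, then $\lambda L^{-3/2}\le R\le\lambda$. So $\sigma(b)\ge L\sigma_0(b)-C|b|\ln L$.
\item If $|b|>L^3\lambda^{-2}$, then $|b'|\le2|b|/L$. So $L\sigma_0(b)\le L|b_3|+2|b|$, while $\sigma(b)\ge(L_0+L_1)|b_3|\ge(L-C\ln L)|b_3|$.
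\end{itemize}
In both cases Theorem~\ref{energy} gives \eqref{meissner}, provided $C_1$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
Put $\varkappa=\eps^{16\delta_0}$, so that $s\le\varkappa$ and $1/\lambda\le\varkappa$.

\smallskip\noindent\emph{Step 1, the induction.}
Comparison with the Meissner state gives $|B|\le CL$ and $\F\le CL^2$. For inductions of this size $|b'|\le CL/\lambda$, and Theorem~\ref{energy} gives $f(B)=\frac12L|B_3|+O(L\ln L)$. Minimizing $\frac12L|B_3|+\frac12|B-H|^2$ shows that $B/L\to H_{ex}-\frac12e_3$. We also have
\[
\F\le f(B)+\varkappa,\qquad\|\gamma\|\le CsL,\qquad\av g\le CL^2 .
\]

\smallskip\noindent\emph{Step 2, comparison with the planar problem.}
Let $G_0$ be the infimum of $G$ over planar configurations with mean field $b_3$ and periods $v_1,v_2$. We claim that
\begin{equation}\label{cross}
f(B)\le G_0+CL|b'|\le G_0+C\varkappa L^2 .
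\end{equation}
This is clear if $b_1=0$. Otherwise, flux quantization through the vertical faces of the cell gives $v_i\cdot e_2\in\frac{2\pi}{b_1\ell}\QQ$ for $i=1,2$. So the configuration \eqref{tilt} with $c=b_1e_1$ is periodic under some multiples of $v_1$ and $v_2$. Lemma~\ref{product} then gives \eqref{cross}.

At almost every height, $(p,A')$ is admissible for $G_0$. Average over the height, and use \eqref{F}, \eqref{gamma} and \eqref{cross}:
\begin{equation}\label{excess}
\av{G(p,A')-G_0}+\frac{\lambda^2}2\|h'-b'\|^2\le\F+CsL^2-G_0\le C\varkappa L^2 .
\end{equation}
Both terms on the left are nonnegative.

\smallskip\noindent\emph{Step 3, alignment.}
Let $\varrho=\mu^p-(1-\Delta')h_3$, where $\Delta'$ is the horizontal Laplacian. At a fixed height, for every smooth periodic $\psi$,
\[
G_0\le G(p,A'+\nabla^\perp\psi)\le G(p,A')+\av{\psi\varrho}+\tfrac12\av{|\nabla\psi|^2+(\Delta'\psi)^2}.
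\]
Optimizing in $\psi$ gives
\[
\sum_{k'\ne0}\frac{|\hat\varrho(k')|^2}{|k'|^2+|k'|^4}\le2\big(G(p,A')-G_0\big),
\]
and $\varrho$ has mean zero. With $\tau$ as in Section~\ref{SH},
\[
\mu^p-\tau\mu^p=\varrho-\tau\varrho+(1-\Delta')(h_3-\tau h_3).
\]
Let $\eta'_\rho$ be a horizontal mollifier of radius $\rho=\eps^{2\delta_0}$. By \eqref{divh} and \eqref{excess},
\[
\|(\mu^p-\tau\mu^p)*\eta_\rho'\|\le C\rho^{-3}(1+|Z|)L\sqrt\varkappa\le CL\eps^{\delta_0}.
\]
For $r\ge\eps^{\delta_0}$, Lemma~\ref{local}(d) and $\av{|\mu^p|}\le CL^2$ give $N^0_r(\mu^p-\tau\mu^p)\le CL^2\eps^{\delta_0}$. The same holds for $q$, and hence for $\mu_3$. Dividing by $2b_3$, which is of order $L$, completes the proof.
\end{proof}

\end{document}
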